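\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\ising{Z_{\mathrm{Ising}}}
\def\numP{\mathrm{\#P}}
\def\eps{\varepsilon}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cS{\mathcal{S}}
\def\cY{\mathcal{Y}}
\def\bj{\mathbf{j}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\title{The zero-free region of the complex-valued Ising model\\ on bounded degree graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Ising partition function $\ising(G;\beta)$ with a complex edge interaction $\beta$ on simple graphs of maximum degree at most $\Delta$. In the variable $x=(\beta-1)/(\beta+1)$, the zero-free disks of Galanis, Goldberg and Herrera-Poyatos and of Patel, Regts and Stam have radius of order $1/\Delta$. We show that there are no zeros, and hence that there is an FPTAS, in the much larger rectangle
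\[
|\re x|<\frac{1-\eps}{\Delta-1},\qquad |\im x|<\frac{c(\eps)}{\sqrt{\Delta\log\Delta}}.
\]

The width of this rectangle is asymptotically optimal, and its height is optimal up to a constant factor. Outside a constant dilate of it, the zeros are dense and approximation is $\numP$-hard at every non-real algebraic $\beta\neq\pm i$. So for simple graphs the square root in the known hardness bound $|x|>1/\sqrt{\Delta-1}$ cannot be removed, but the bound can be lowered by a factor of order exactly $\sqrt{\log\Delta}$.
\end{abstract}

\section{Introduction}

In the Ising model on a graph $G=(V,E)$, every vertex receives one of two spins, and every edge whose ends agree contributes a factor $\beta$, the \emph{edge interaction}. Writing $m(\sigma)$ for the number of such edges, the \emph{partition function} is
\[
\ising(G;\beta)=\sum_{\sigma\colon V\to\{-1,1\}}\beta^{m(\sigma)}.
\]
Graphs are simple unless we call them multigraphs. For $\beta\neq-1$ we put $x=(\beta-1)/(\beta+1)$. Then $\ising(G;\beta)=2^{|V|}(1-x)^{-|E|}Z(G;x)$, where
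\[
Z(G;x)=\E_\sigma\prod_{uv\in E}(1+x\sigma_u\sigma_v)
\]
and $\sigma$ is uniformly distributed. Complex zeros of the partition function signal phase transitions. They also matter in computer science, since the method of Barvinok and of Patel and Regts \cite{Bar,PR} turns zero-free regions into approximation algorithms.

Let us recall what is known when the maximum degree is at most $\Delta\ge3$. Liu, Sinclair and Srivastava \cite{LSS} showed that the real interval $|x|<1/(\Delta-1)$ has a zero-free complex neighbourhood. Galanis, Goldberg and Herrera-Poyatos \cite{GGH} proved that there are no zeros when $|x|\le\tan(\pi/(4\Delta-4))$, and that approximation is $\numP$-hard for non-real algebraic $x\ne\pm i$ with $|x|>1/\sqrt{\Delta-1}$. They asked how to remove this square root. Patel, Regts and Stam \cite{PRS} increased the zero-free radius to $(1-o(1))/(\Delta-1)$. For multigraphs, Mann and Minko \cite{MM} used parallel edges to obtain hardness at imaginary $x$ of order $1/\Delta$. For simple graphs these results leave a gap of order $\sqrt\Delta$. We close it up to constant factors. Define the rectangle
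\[
\cB_\Delta(a,b)=\Big\{x\in\C:\ |\re x|<\frac{a}{\Delta-1},\ \ |\im x|<\frac{b}{\sqrt{\Delta\log\Delta}}\Big\}.
\]

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$ there is $c>0$ such that the following holds for all $\Delta\ge3$. If $G$ has maximum degree at most $\Delta$ and $x\in\cB_\Delta(1-\eps,c)$, then $\ising(G;\beta)\ne0$.
\end{theorem}

\begin{corollary}\label{cor:fptas}
Let $\eps,c,\Delta$ be as in Theorem~\ref{thm:main}, and let $\beta$ be algebraic with $x\in\cB_\Delta(1-\eps,c)$. There is a deterministic algorithm which, given a graph $G$ of maximum degree at most $\Delta$ and a rational $\eta>0$, outputs $\ising(G;\beta)e^z$ with $|z|\le\eta$ in time polynomial in $|V|$ and $1/\eta$.
\end{corollary}

Theorem~\ref{thm:main} follows from a statement about arbitrary couplings. It does not assume that the coupling matrix has small operator norm; in our application that norm can be of order $\sqrt{\Delta/\log\Delta}$.

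\begin{theorem}\label{thm:matrix}
For every $\eps\in(0,1)$ there is $c>0$ with the following property. Let $G=(V,E)$ have maximum degree at most $\Delta$, where $\Delta\ge3$, and let $J$ be a complex symmetric matrix with $J_{uv}=0$ for $uv\notin E$. Suppose that
\[
\lambda_{\max}(\re J)\le1-\eps\qquad\text{and}\qquad\sum_v|J_{uv}|^2\le\frac{c}{\log\Delta}\quad\text{for all }u\in V.
\]
Then $\E_\sigma\exp(\tfrac12\sigma^TJ\sigma)\ne0$.
\end{theorem}

For hardness we use the two problems of \cite{GGH}. In both, the input is a graph $G$ of maximum degree at most $\Delta$, and any output is allowed if $\ising(G;\beta)=0$. The problem $\textsc{IsingNorm}(\beta,\Delta,K)$ asks for $|\ising(G;\beta)|$ within a factor $K$. The problem $\textsc{IsingArg}(\beta,\Delta,\rho)$ asks for an argument of $\ising(G;\beta)$ within additive error $\rho$.

\begin{theorem}\label{thm:hard}
There is an absolute constant $C_*$ such that the following holds. Let $\Delta\ge3$, and let $\beta\notin\R\cup\{i,-i\}$ be algebraic with $x\notin\cB_\Delta(C_*,C_*)$. Then $\textsc{IsingNorm}(\beta,\Delta,1.01)$ and $\textsc{IsingArg}(\beta,\Delta,\pi/3)$ are $\numP$-hard on simple graphs.
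\end{theorem}

The optimality of Theorem~\ref{thm:main} does not depend on any complexity assumption.

\begin{theorem}\label{thm:zeros}
For every $\Delta\ge3$, the zeros of the polynomials $Z(G;\cdot)$, where $G$ has maximum degree at most $\Delta$, are dense in $\C\setminus\cB_\Delta(C_*,C_*)$. Moreover, for all $\eps,c>0$, some of these zeros lie in $\cB_\Delta(1+\eps,c)$ once $\Delta$ is large enough.
\end{theorem}

We have not determined the best constant in the height of the rectangle. The limiting shape of the zero-free region in this scaling remains open.

\subsection{Proof approach}

The Hubbard--Stratonovich transformation writes the partition function as a complex Gaussian integral of a product of hyperbolic cosines of local fields. The obstacle is the periodicity of $\cosh$: a field near $i\pi$ is as good as a field near $0$. Such a field has probability roughly $\exp(-\Theta(1/(\Delta|x|^2)))$, and this must beat a power of $\Delta$. That is the source of the logarithm.

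We first treat a truncated model, in which $\cosh$ is replaced by a Gaussian away from the origin. An induction on the vertices bounds its covariance, and Harnack's inequality ensures that nothing is lost at any step. We then write the true model as the truncated model times a gas of polymers. One unlikely event can make many fields large, so we cannot charge a small factor to every large field. Instead we predict the fields one at a time and charge only for wrong predictions. A second induction removes the polymers.

For hardness, we show that if all implementable interactions are bounded, then spin correlations satisfy an $\ell^2$ bound. Two explicit families of graphs violate this bound outside the rectangle.

Several ingredients are borrowed. Separating small and large fields is standard in constructive field theory \cite{Riv}, and the polymer induction is modelled on Dobrushin's \cite{Dob}. Counting wrong predictions is the perceptron argument \cite{Nov}, in the maximum-margin form of \cite{LL}. Complex averages that preserve convex sets are familiar from \cite{RS}. The $\ell^2$ bound extends the repelling fixed point argument of \cite{BGGS,GGH}.

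Section~\ref{sec:easy} proves Theorems~\ref{thm:main} and~\ref{thm:matrix} and Corollary~\ref{cor:fptas}. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}, and Section~\ref{sec:zeros} proves Theorem~\ref{thm:zeros}.

\section{Easiness: a zero-free rectangle}\label{sec:easy}

Fix $\eps$, $G$ and $J$ as in Theorem~\ref{thm:matrix}. We choose small positive constants $\delta,\alpha,\lambda_0,c$ in this order, each depending only on $\eps$ and the earlier ones. Constants written $C$ never depend on $\Delta$, $G$, $J$ or $c$. For a complex quadratic form $P$ on a real vector space, $P(\cdot,\cdot)$ is the associated symmetric bilinear form. Inequalities between real forms are pointwise.

\subsection{Averaging with complex weights}

Let $H\ge1$ and $\re w\ge0$. We say that $w'$ is \emph{$H$-close} to $w$ if $|w'-w|\le(H-1)\re w$. If in addition $w''$ is $H'$-close to $w'$, then $w''$ is $HH'$-close to $w$.

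Let $F$ be holomorphic on the unit disk with $\re F\ge0$. Harnack's inequality, in the form given by the Schwarz lemma, says that each of $F(0)$ and $F(z)$ is $\frac{1+|z|}{1-|z|}$-close to the other. On the right half-plane the corresponding factor for positive reals $s,s'$ is $\max(s/s',s'/s)$.

\begin{lemma}\label{lem:avg}
Let $\tau$ be a complex measure, and suppose that $w_\gamma$ is $H_\gamma$-close to $w$ for every $\gamma$. If $\int H_\gamma\,d|\tau|<1$, then $1+\int d\tau\ne0$ and $(w+\int w_\gamma\,d\tau)/(1+\int d\tau)$ has non-negative real part.
\end{lemma}
\begin{proof}
The quotient is within $\re w\cdot\int(H_\gamma-1)\,d|\tau|/(1-\int d|\tau|)\le\re w$ of $w$.
\end{proof}

Call a holomorphic function $Y$ on a disk $\cD$ \emph{tame} if it has no zeros and $|Y'(t)/Y(t)|\le1/(2\dist(t,\partial\cD))$ on $\cD$.

\begin{lemma}\label{lem:cosh}
Let $\Lambda\ge1$ and $0<\eta\le1/(3\Lambda^2)$. Let $\cD=\cD(\Lambda,\eta)$ be the open disk with diameter $(-\eta,1/\Lambda-\eta)$, and let $\mathcal C\subset\cD$ be the concentric circle at distance $\eta/2$ from $\partial\cD$.
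\begin{enumerate}
\item For $t\in\cD$ and $z\in\C$ we have $\re(tz^2)\le(\re z)^2/\Lambda+\eta(\im z)^2$.
\item There is a complex measure $\nu$ on $\mathcal C$ with $\cosh z=\int e^{tz^2/2}\,d\nu(t)$ for all $z\in\C$. Its total variation is at most an absolute constant times $\eta^{-2}e^{\Lambda/2}$.
\item Let $t\in\mathcal C$. If $Y$ is tame on $\cD$, then $|Y(t)/Y(0)|\le1/\eta$. If $F$ is holomorphic on $\cD$ with $\re F\ge0$, then $F(t)$ is $4\eta^{-2}$-close to $F(0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For Item 1, put $p=1/(t+\eta)$. Then $\re p>\Lambda$, and
\[
(\re z)^2-\re p\cdot\re(z^2/p)=|p|^2\big(\im(z/p)\big)^2\ge0.
\]

For Item 2, take $d\nu=K(t)\,dt/(2\pi i)$, where
\[
K(t)=\sum_{j\ge0}\frac{t^{-j-1}}{(2j-1)!!}=\frac1t+\frac1{t^2}\int_0^1e^{(1-s^2)/(2t)}\,ds.
\]
The residue of $e^{tz^2/2}K(t)$ at $0$ is $\cosh z$. The circle $\mathcal C$ encloses the open disk with diameter $(0,1/(\Lambda+1))$. So $\re(1/t)\le\Lambda+1$ and $|t|\ge\eta/2$ on $\mathcal C$, which gives the bound.

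For Item 3, note that $\cD$ has radius $r\le1/2$, so $0$ and $t$ are at distance at least $\eta r$ from $\partial\cD$. Go from $0$ to the centre and then to $t$. Each of the two steps costs a factor $\eta^{-1/2}$ for $Y$ and a factor $2/\eta$ for $F$.
\end{proof}

\subsection{A Gaussian integral}

For $u=m+ih\in\C$ and $k\in\R$, define
\[
g(u,k)=e^{-(1+\eps)m^2/2}\cosh(u+k).
\]
We integrate over the real Euclidean space of all $X=(X',X'')\in(\R^3)^V\times\C^V$.

\begin{lemma}\label{lem:gauss}
For every $\lambda_0>0$ there is $C_0$ such that the following holds for small $c$, with $\rho=C_0\sqrt{c/\log\Delta}$. The number $\E_\sigma\exp(\frac12\sigma^TJ\sigma)$ is a non-zero multiple of
\[
I=\int e^{-P_0(X)/2}\prod_{v\in V}g\big(u_v(X),k_v(X)\big)\,dX,
\]
where $P_0$ is a complex quadratic form, $u_v=m_v+ih_v$, and $m_v,h_v,k_v$ are real linear forms. Moreover:
\begin{enumerate}
\item $\re P_0\ge|X|^2$, \ $\sum_vk_v^2\le\lambda_0|X'|^2$ \ and \ $|u_v|\le2\rho|X|$.
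\item $u_v-\rho X''_v$ depends only on the coordinates of $X'$ at the neighbours of $v$.
\item If $d=(0,d'')$, then $P_0(d,\cdot)$ is real and $P_0(d)\le C|d|^2$. Two such vectors with disjoint supports in $V$ are orthogonal for $P_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $J=A+iB$ with $A,B$ real. Put $\zeta=\sqrt{c/\log\Delta}$ and $\lambda=\min(1-\eps,\eps^2\lambda_0/50)$. Let $\vartheta(s)=\lambda+s$ for $s\ge0$ and $\vartheta(s)=\lambda+s^2/\lambda$ for $s<0$. Then $s^2/\vartheta(s)$ is within $\lambda$ of $\max(s,0)$, so the matrix
\[
M=3\lambda\,\mathrm{Id}+A-A^2\vartheta(A)^{-1}+A^2\vartheta(-A)^{-1}
\]
has its spectrum in $[\lambda,5\lambda]$. For $\phi_1,\phi_2,\phi_3\in\R^V$ and $\phi_4\in\C^V$, put
\begin{gather*}
u=A\phi_1+iA\phi_2+iB\phi_3+\zeta\phi_4,\qquad k=M\phi_3,\\
N=\phi_1^T\vartheta(A)\phi_1+\phi_2^T\vartheta(-A)\phi_2+\phi_3^TM\phi_3+\lambda|\phi_4|^2\ \ge\ \lambda|\phi|^2.
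\end{gather*}
Integrate $\exp(-\frac12N-\frac i2\phi_3^TB\phi_3+\sigma^T(u+k))$ over $\phi$. Up to a non-zero constant, the result is $\exp(\frac12\sigma^TJ'\sigma)$, where
\[
J'=A^2\vartheta(A)^{-1}-A^2\vartheta(-A)^{-1}+M+iB=J+3\lambda\,\mathrm{Id}.
\]
(The variable $\phi_4$ contributes a constant, by the mean value property.) Averaging over $\sigma$ gives the representation, with $P_0=N+i\phi_3^TB\phi_3-(1+\eps)\sum_vm_v^2$.

Since $s^2\le(1-\eps)\vartheta(s)$ for $s\le1-\eps$, Cauchy--Schwarz gives $\sum_vm_v^2\le(1-\eps+\zeta^2/\lambda)N$. Hence $\re P_0\ge\eps^2N/2$ for small $c$. Finally let $C_0=(\eps^2\lambda/2)^{-1/2}$, $X'=(\phi_1,\phi_2,\phi_3)/C_0$ and $X''=\phi_4/C_0$. All three items can be read off from the formulas, as the rows of $A$ and $B$ have norm at most $\zeta$.
\end{proof}

\subsection{The truncated model}

Fix a smooth even function $\varphi\colon\C\to[0,1]$ that equals $1$ for $|u|\le1$ and $0$ for $|u|\ge2$. Define
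\[
g_0(u)=e^{-(1+\eps)m^2/2+u^2/2},\qquad\chi(u,k)=\varphi(u/\delta)\,g(u,k)+\big(1-\varphi(u/\delta)\big)g_0(u).
\]
Then $|g_0|\le e^{-\eps|u|^2/2}$ and $|\chi|\le Ce^{-\eps|u|^2/2+|k|}$. For $U\subseteq V$ put
\[
Y_U(P)=\int e^{-P/2}\prod_{v\in U}\chi(u_v,k_v)\,dX,\qquad L_U=\sum_{v\in U}\Big(2\delta^{-6}k_v^2-\frac\eps2|u_v|^2\Big).
\]
Write $\langle\cdot\rangle_{U,P}$ for the corresponding normalised average. Let $Q$ be a positive definite real form. We call $P$ \emph{$(U,Q)$-stable} if
\[
\re P\ge Q+L_U,\qquad\text{and}\qquad|u_v|^2,\,k_v^2\le\delta^6Q\quad\text{for all }v\in U.
\]
In that case the integrand of $Y_U(P)$ has modulus at most
\begin{equation}\label{eq:dom}
C^{|U|}\exp\Big(-\frac Q2-\frac\eps4\sum_{v\in U}|u_v|^2\Big).
\end{equation}
This bound justifies differentiating under the integral sign and exchanging integrals below.

\begin{proposition}\label{prop:trunc}
If $\delta$ is small enough in terms of $\eps$, then the following hold for every complex linear form $y$.
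\begin{enumerate}
\item If $P$ is $(U,Q)$-stable, then $Y_U(P)\ne0$. If also $|y|^2\le bQ$ with $b>0$, then $|\langle y^2\rangle_{U,P}|\le b$.
\item If $P-ty^2$ is $(U,Q)$-stable for all $t$ in a disk $\cD$, then $t\mapsto Y_U(P-ty^2)$ is tame on $\cD$.
\end{enumerate}
\end{proposition}
\begin{proof}
For each $U$, Item 1 implies Item 2. Indeed, if $r=\dist(t,\partial\cD)$, then $P-ty^2$ is $(U,Q+r|y|^2)$-stable, so the logarithmic derivative $\frac12\langle y^2\rangle$ has modulus at most $1/(2r)$.

We prove Item 1 by induction on $|U|$. For $U=\emptyset$ the integral is Gaussian and $\langle y^2\rangle=y^TP^{-1}y$. When $|t|<1/b$, the form $P-ty^2$ has positive definite real part, so it is non-degenerate and $1-t\,y^TP^{-1}y\ne0$. Thus $|y^TP^{-1}y|\le b$.

Now let $v\in U$ and $U'=U\setminus\{v\}$, and drop the subscript $v$. Write $g_0(u)=e^{-\Theta_0/2}$, so that $\re\Theta_0\ge\eps|u|^2$. Put $\omega=(m/\delta,h/\delta,k/\delta^3)$, and note that $\omega_1^2,\omega_2^2,\omega_3^2\le Q$. The form $P+\Theta_0+\Theta$ is $(U',Q)$-stable whenever
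\begin{equation}\label{eq:room}
\re\Theta\ge-\tfrac12\eps\delta^2(\omega_1^2+\omega_2^2)-2\omega_3^2.
\end{equation}
Fix a real $\theta$. For $\Theta$ satisfying \eqref{eq:room}, the induction hypothesis gives
\[
Y(\Theta):=Y_{U'}(P+\Theta_0+\Theta)\neq0,\qquad\re F(\Theta)\ge0\ \text{ for }\ F(\Theta):=b-e^{i\theta}\langle y^2\rangle_{U',P+\Theta_0+\Theta}.
\]

We have $\chi=g_0(1+f)$, where
\[
f=\varphi(u/\delta)\Big[(e^{-u^2/2}\cosh u-1)\cosh k+(\cosh k-1)+e^{-u^2/2}\sinh u\sinh k\Big].
\]
As a function of $\omega$, $f$ is supported on $\omega_1^2+\omega_2^2\le4$, and $f$ and each of its derivatives is $O(\delta^4e^{|\omega_3|})$. Let $\Theta_1=\omega_1^2+\omega_2^2-\omega_3^2$. Then $\delta^{-4}fe^{\Theta_1/2}$ is an even Schwartz function whose seminorms are bounded independently of $\delta$. Write it as $\int_{\R^3}\hat f(\xi)\cos(\xi\cdot\omega)\,d\xi$, and apply Lemma~\ref{lem:cosh} with $z=i\xi\cdot\omega$, $\Lambda=1$ and $\eta=1/(3+3|\xi|^2)$. We obtain a measure $\nu$ with
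\[
f=\int e^{-\Theta_{\xi,t}/2}\,d\nu(\xi,t),\qquad\Theta_{\xi,t}=\Theta_1+t(\xi\cdot\omega)^2,\qquad\int\eta^{-3}\,d|\nu|=O(\delta^4),
\]
where the implied constant is absolute. The form $\Theta_{\xi,t}$ satisfies \eqref{eq:room} for all $t\in\cD(1,\eta)$.

We compare $\Theta_{\xi,t}$ with $0$. By induction $|\langle\Theta_1\rangle|\le3$ along the segment from $0$ to $\Theta_1$, so $|Y(\Theta_1)/Y(0)|\le e^{3/2}$. Apply Harnack's inequality to $F(s(\omega_1^2+\omega_2^2))$ on $\re s>-\eps\delta^2/2$, and then to $F(\omega_1^2+\omega_2^2+s\omega_3^2)$ on $\re s>-2$. This shows that $F(\Theta_1)$ is $6/(\eps\delta^2)$-close to $F(0)$. Item 2 for $U'$ and Lemma~\ref{lem:cosh}(3) now give, on the support of $\nu$,
\[
|Y(\Theta_{\xi,t})/Y(0)|\le e^{3/2}/\eta,\qquad F(\Theta_{\xi,t})\text{ is $H$-close to $F(0)$ with }H=24/(\eps\delta^2\eta^2).
\]
Let $d\tau=Y(\Theta_{\xi,t})Y(0)^{-1}d\nu$. Then $\int H\,d|\tau|=O(\delta^2/\eps)<1$. By Lemma~\ref{lem:avg}, $Y_U(P)=Y(0)(1+\int d\tau)$ is non-zero, and
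\[
b-e^{i\theta}\langle y^2\rangle_{U,P}=\frac{F(0)+\int F(\Theta_{\xi,t})\,d\tau}{1+\int d\tau}
\]
has non-negative real part. As $\theta$ was arbitrary, Item 1 follows.
\end{proof}

\subsection{Predictions and mistakes}

We next expand $g$ in translates of $\chi$, given a prediction $p$ for the value of $u$. Let $r(u,k)$ be smooth and compactly supported in $u$, and suppose that $r$ and all its derivatives are bounded. Fourier inversion of $r/\cosh(k/\alpha)$ defines $\hat r$ and a norm by
\begin{equation}\label{eq:fourier}
r(u,k)=\cosh(k/\alpha)\int_{\R^3}\hat r(\xi)\,e^{i\xi\cdot(m,h,k)/\alpha}\,d\xi,\qquad\|r\|=2\int(1+|\xi|)^{10}|\hat r(\xi)|\,d\xi.
\end{equation}

\begin{lemma}\label{lem:vertex}
Let $\alpha$ be small enough. For every $p\in\C$ there are points $a_j\in\C$ and smooth functions $R_j$, indexed by $j\in\Z[i]$, such that
\[
g(u,k)=\sum_j(R_j\chi)(u-a_j,k)
\]
and the following hold.
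\begin{enumerate}
\item $|a_j|\le2|p|+\alpha|j|$. If $p=0$, then $a_0=0$ and $R_0=1$.
\item $R_0=r_0+r_1$, where $r_0$ is a constant and $|r_0|+\|r_1\|\le1$.
\item For $j\ne0$ we have $a_j=p+\alpha j$, and $R_j$ is supported on $|u|\le\alpha$. It vanishes if $|j|\le2$. It and each of its derivatives is bounded uniformly in $p$ and $j$.
\item Replacing $(p,j)$ by $(-p,-j)$ replaces $a_j$ by $-a_j$ and $R_j(u,k)$ by $R_j(-u,-k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume $6\alpha\le\delta\le1$. Every derivative of $g$ and of $\chi$, including that of order zero, is $O(e^{|k|})$ uniformly in $u$. On $|u|\le\delta$ we have $\chi=g$, and every derivative of $1/g$ is $O(e^{-|k|})$.

If $|p-i\pi q|\le\delta/2$ for some $q\in\Z$, take $a_0=i\pi q$ and $R_0=(-1)^q$. Otherwise take $a_0=p$ and
\[
r_0=g(p,0),\qquad r_1(u,k)=\varphi\Big(\frac u{3\alpha}\Big)\Big[\frac{g(p+u,k)}{g(u,k)}-r_0\Big].
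\]
Since $|g(m+ih,0)|^2=e^{-(1+\eps)m^2}(\cosh^2m-\sin^2h)$, in this case $1-|r_0|$ is bounded below by a positive constant depending only on $\eps$ and $\delta$. The bracket vanishes at the origin, and its derivatives on $|u|\le\delta$ are bounded uniformly in $p$. So in the variables $(m,h,k)/\alpha$, each Schwartz seminorm of $r_1/\cosh(k/\alpha)$ is $O(\alpha)$. Thus $\|r_1\|=O(\alpha)$, and Item 2 holds for small $\alpha$.

In both cases the difference $\tilde g(u,k)=g(u,k)-(R_0\chi)(u-a_0,k)$ vanishes for $|u-p|\le3\alpha$. Choose a smooth even $\psi$, supported in the unit disk, with $\sum_{j\in\Z[i]}\psi(u-j)=1$. For $j\ne0$ put $R_j(u,k)=\psi(u/\alpha)\,\tilde g(u+a_j,k)/g(u,k)$. The identity and the remaining items follow.
\end{proof}

Order $V$, and let $\bj=(j_v)\in\Z[i]^V$. We define predictions by running through $V$ while maintaining a list of half-spaces, initially empty. Let $w$ always denote the point of least norm in their intersection. At the vertex $v$ we predict $p_v=u_v(w)$, and we let $a_v$ and $R_v$ be the point and the function that Lemma~\ref{lem:vertex} gives for $p=p_v$ and $j=j_v$. If $j_v\ne0$, we call $v$ a \emph{mistake}, add the half-space
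\begin{equation}\label{eq:half}
\{X:\ b_v\cdot(X-w)\ge\alpha|j_v|/2\},\qquad\text{where }\ b_v\cdot X=\re\big(\overline{j_v}\,u_v(X)\big)/|j_v|,
\end{equation}
and update $w$. The vectors $b_v$ are linearly independent by Lemma~\ref{lem:gauss}(2), so the intersection is never empty. By Lemma~\ref{lem:vertex}(3), at a mistake the function $R_v(u_v-a_v,k_v)$ vanishes outside \eqref{eq:half}.

A mistake moves $w$ by at least $\alpha|j_v|/(4\rho)$, since $|b_v|\le2\rho$. The new point lies in a convex set whose point of least norm was the old one, so $|w|^2$ grows by at least the square of this distance. From now on $w$ denotes the final point. We have shown the first of the inequalities
\begin{equation}\label{eq:margin}
|w|^2\ge\frac{\alpha^2}{16\rho^2}\sum_v|j_v|^2,\qquad|a_v|\le8\rho|w|,
\end{equation}
and the second follows from it, from $|p_v|\le2\rho|w|$ and from Lemma~\ref{lem:vertex}(1). Let $S$ be the set of mistakes. By the Karush--Kuhn--Tucker conditions, $w=\sum_{v\in S}\mu_vb_v$, where $\mu_v\ge0$ and $\mu_vb_v\cdot(X-w)\ge0$ on the half-space of $v$. Looking at the $X''$ coordinates gives
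\begin{equation}\label{eq:mu}
\textstyle\sum_{v\in S}\rho^2\mu_v^2\le|w|^2.
\end{equation}

Apply Lemma~\ref{lem:vertex} at each vertex in turn. This writes $I$ as a sum over $\bj$, which converges absolutely because the moduli of the terms in that lemma sum to $O(e^{|k|})$. In the term for $\bj$, translate $X$ by $d=(0,(a_v/\rho)_{v\in V})$. We get
\begin{equation}\label{eq:expand}
I=\sum_{\bj}\int f_{\bj}\,e^{-P_0/2}\prod_v\chi(u_v,k_v)\,dX,\qquad f_{\bj}(X)=e^{-P_0(d,X)-P_0(d)/2}\prod_vR_v(u_v,k_v).
\end{equation}

A \emph{polymer} is a non-empty subset of $V$ that is connected in the graph joining vertices at distance at most $4$ in $G$. Two polymers are \emph{compatible} if their distance is at least $5$; otherwise we write $S\nsim S'$. Let $S^+$ be the set of vertices within distance $2$ of $S$, so that $|S^+|\le2\Delta^2|S|$. Compatible polymers have disjoint sets $S^+$.

If $\bj$ has support $S$, then by Lemma~\ref{lem:gauss}(2) the point $w$ is at all times supported within distance $1$ of $S$. Hence $p_v=a_v=0$ and $R_v=1$ outside $S^+$. Split $S$ into its components, which are pairwise compatible polymers. Half-spaces from different components involve disjoint sets of coordinates, so the prediction process runs independently on the components. By Lemma~\ref{lem:gauss}(3), $f_{\bj}$ is therefore the product of the functions belonging to the restrictions of $\bj$ to the components. Also $f_{-\bj}(X)=f_{\bj}(-X)$ by Lemma~\ref{lem:vertex}(4). Averaging over sign changes on the components, we may replace each factor by its even part in \eqref{eq:expand}.

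We now write these even parts as mixtures of Gaussians. Suppose that the support $S$ of $\bj$ is a polymer. For $v\in S$, regard $R_v^*=R_v\,e^{-\mu_vb_v\cdot(X+d-w)/2}$ as a function of $(u_v,k_v)$. Then
\[
\prod_{v\in S}R_v=e^{w\cdot(X+d-w)/2}\prod_{v\in S}R_v^*.
\]
The exponent in $R_v^*$ is non-positive on the support of $R_v$. Bounding derivatives up to order $14$ therefore gives $\|R_v^*\|\le C(1+\mu_v)^{14}$.

At each $v\in S^+\setminus S$ choose one of the two terms of $R_v=r_0+r_1$. Let $T$ consist of $S$ and the vertices where $r_1$ is chosen. At each $v\in T$ expand $R_v^*$ or $r_1$ by \eqref{eq:fourier}, writing $\cosh(k/\alpha)$ as the average of $e^{\varsigma k/\alpha}$ over $\varsigma=\pm1$. We call $(\bj,T,(\varsigma_v,\xi_v)_{v\in T})$ a \emph{label} of $S$, and associate with it
\begin{gather*}
y(X)=-P_0(d,X)+\tfrac12w\cdot X+\alpha^{-1}\sum_{v\in T}\big(\varsigma_vk_v+i\xi_v\cdot(m_v,h_v,k_v)\big),\\
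\Lambda=P_0(d)-w\cdot d+\tfrac12|w|^2+|T|,\qquad\eta=\frac{\eps\alpha^2}{3\Lambda^2(1+\sum_{v\in T}|\xi_v|^2)}.
\end{gather*}
For small $c$, \eqref{eq:margin} gives $|w|\ge1$ and $|d|^2\le64|S^+||w|^2$. Hence $1\le\Lambda\le C\Delta^2|S||w|^2$. The function $f_{\bj}$ is an integral over labels of
\[
e^{-\Lambda/2-|w|^2/4+|T|/2}\,e^{y(X)},
\]
weighted by the chosen constants $r_0$ and Fourier coefficients. Taking the even part replaces $e^y$ by $\cosh y$, to which we apply Lemma~\ref{lem:cosh}(2).

A \emph{marked polymer} $\gamma$ consists of a polymer, a label and a point $t\in\cD(\Lambda,\eta)$. We have constructed a measure $\nu_S$ on the markings of $S$ such that $\int e^{ty^2/2}\,d\nu_S$ is the sum of the even parts of the $f_{\bj}$ with support $S$.

\begin{lemma}\label{lem:weights}
If $c$ is small enough, then $\int\eta^{-3}\,d|\nu_S|\le\Delta^{-20|S|}$ for every polymer $S$.
\end{lemma}
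\begin{proof}
Lemma~\ref{lem:cosh}(2) costs a factor $C\eta^{-2}e^{\Lambda/2}$, and $\eta^{-5}e^{|T|/2}\le C\Lambda^{10}\prod_{v\in T}2(1+|\xi_v|)^{10}$. So each vertex of $S^+\setminus S$ contributes at most $|r_0|+\|r_1\|\le1$. The integral is thus at most
\[
\sum_{\bj}(C\Delta^2|S||w|^2)^{10}e^{-|w|^2/4}\prod_{v\in S}C(1+\mu_v)^{14}.
\]
We have $|w|^{20}\le Ce^{|w|^2/16}$ and $(1+\mu_v)^{14}\le C\rho^{-14}e^{\rho^2\mu_v^2/16}$. By \eqref{eq:mu} and \eqref{eq:margin}, the sum is at most
\[
\Big(C\Delta^{20}\rho^{-14}\sum_{j\in\Z[i]\setminus\{0\}}e^{-\alpha^2|j|^2/(128\rho^2)}\Big)^{|S|}\le\Big(C\Delta^{20}e^{-\alpha^2/(256\rho^2)}\Big)^{|S|}.
\]
The lemma follows because $\rho^{-2}=\log\Delta/(C_0^2c)$.
\end{proof}

A \emph{configuration} $\Gamma$ is a set of pairwise compatible marked polymers. Put $P_\Gamma=P_0-\sum_{\gamma\in\Gamma}t_\gamma y_\gamma^2$. We now fix $\lambda_0$ by $12\lambda_0(1+\alpha^{-2}+2\delta^{-6})=1$.

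\begin{lemma}\label{lem:stable}
If $c$ is small enough, then $P_\Gamma$ is $(V,Q)$-stable for a form $Q\ge|X'|^2/12$ that does not depend on the points $t_\gamma$.
\end{lemma}
\begin{proof}
Define the following linear functions of $X$:
\[
s_\gamma=\re y_\gamma(X)/\Lambda_\gamma,\qquad\tilde X=X+\sum_\gamma s_\gamma d_\gamma,\qquad W=\sum_\gamma s_\gamma w_\gamma.
\]
Let $Q=(|\tilde X|^2+|W|^2)/12$. The $w_\gamma$ are non-zero and orthogonal, so $Q$ is positive definite. Clearly $Q\ge|X'|^2/12$. There are no cross terms between distinct polymers, and so
\begin{align*}
\re P_0(X)-\sum_\gamma\frac{(\re y_\gamma)^2}{\Lambda_\gamma}
&=\re P_0(X)+\sum_\gamma(\Lambda_\gamma s_\gamma^2-2s_\gamma\re y_\gamma)\\
&=\re P_0(\tilde X)-W\cdot\tilde X+\tfrac12|W|^2+\sum_\gamma\sum_{v\in T_\gamma}(s_\gamma^2-2s_\gamma\varsigma_vk_v/\alpha)\\
&\ge2Q-\alpha^{-2}\sum_vk_v^2.
\end{align*}
By Cauchy--Schwarz, $\sum_\gamma\eta_\gamma(\im y_\gamma)^2\le\frac\eps2\sum_v(|u_v|^2+k_v^2)$. Also $\sum_vk_v^2\le12\lambda_0Q$. Lemma~\ref{lem:cosh}(1) and the choice of $\lambda_0$ now give $\re P_\Gamma\ge Q+L_V$ and $k_v^2\le\delta^6Q$. Finally, $|u_v(X)|\le2\rho|\tilde X|+8\rho|W|$ by \eqref{eq:margin}. Hence $|u_v|^2\le816\rho^2Q\le\delta^6Q$.
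\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:matrix}}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Let $\cS$ be a set of polymers, let $z\in\C^{\cS}$, and let $\Gamma$ be a configuration compatible with every member of $\cS$. Define
\[
\Xi(\cS,z,\Gamma)=\sum_{\mathcal T}\int Y_V\big(P_{\Gamma\cup\{\gamma_S:S\in\mathcal T\}}\big)\prod_{S\in\mathcal T}z_S\,d\nu_S(\gamma_S),
\]
where $\mathcal T$ ranges over the pairwise compatible subsets of $\cS$. By \eqref{eq:dom} and Lemma~\ref{lem:stable}, all the integrands in $X$ are dominated by one integrable function. So $\Xi$ is holomorphic in the points $t_\gamma$, $\gamma\in\Gamma$. Also \eqref{eq:expand} says that $I=\Xi(\cS,\mathbf1,\emptyset)$ when $\cS$ contains all polymers.

Put $q_S=\Delta^{-12|S|}$. At most $(e\Delta^4)^{n-1}$ polymers of size $n$ contain a given vertex \cite[Lemma 2.1]{BCKL}, so $\sum_{S'\nsim S}q_{S'}\le|S|$. Call $z$ \emph{allowed} for $\cS$ if
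\[
|z_S|\le\prod_{S'\notin\cS,\ S'\nsim S}(1+q_{S'})\qquad\text{for all }S\in\cS.
\]
Then $|z_S|\le e^{|S|}$, and $z$ is allowed for every subset of $\cS$. We prove by induction on $|\cS|$ that, for all allowed $z$ and all $\Gamma$:
\begin{enumerate}
\item[(a)] $\Xi(\cS,z,\Gamma)\ne0$;
\item[(b)] $|\Xi(\cS,z,\Gamma)/\Xi(\cS\setminus\{S\},z,\Gamma)-1|\le q_S$ for every $S\in\cS$;
\item[(c)] $\Xi(\cS,z,\Gamma)$ is a tame function of $t_\gamma\in\cD(\Lambda_\gamma,\eta_\gamma)$ for every $\gamma\in\Gamma$.
\end{enumerate}
The theorem follows from (a). For $\cS=\emptyset$, the claims follow from Proposition~\ref{prop:trunc} and Lemma~\ref{lem:stable}.

Let $S\in\cS$ and $\cS_1=\cS\setminus\{S\}$, and let $\cS_2$ consist of the members of $\cS$ compatible with $S$. Omitting $z$ from the notation, we have
\begin{equation}\label{eq:rec}
\Xi(\cS,\Gamma)=\Xi(\cS_1,\Gamma)+z_S\int\Xi(\cS_2,\Gamma\cup\{\gamma\})\,d\nu_S(\gamma).
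\end{equation}
Repeated use of (b) gives $|\Xi(\cS_2,\Gamma)/\Xi(\cS_1,\Gamma)|\le e^{2|S|}$. At $t_\gamma=0$ we have $\Xi(\cS_2,\Gamma\cup\{\gamma\})=\Xi(\cS_2,\Gamma)$. So by (c) and Lemma~\ref{lem:cosh}(3), the measure
\[
d\tau=z_S\frac{\Xi(\cS_2,\Gamma\cup\{\gamma\})}{\Xi(\cS_1,\Gamma)}\,d\nu_S
\]
satisfies $d|\tau|\le e^{3|S|}\eta^{-1}d|\nu_S|$. Lemma~\ref{lem:weights} and $\Delta\ge3$ yield
\begin{equation}\label{eq:small}
\int\eta^{-2}\,d|\tau|\le q_S/24.
\end{equation}
This proves (a) and (b).

For (c), fix $\gamma_0\in\Gamma$ and a real $\theta$, and let $r$ be the distance from $t_{\gamma_0}$ to the boundary of its disk. Put $F=1/(2r)-e^{i\theta}\,\Xi^{-1}\partial\Xi/\partial t_{\gamma_0}$. By induction, $\re F\ge0$ for all smaller sets of polymers. By \eqref{eq:rec},
\[
F(\cS,\Gamma)=\frac{F(\cS_1,\Gamma)+\int F(\cS_2,\Gamma\cup\{\gamma\})\,d\tau}{1+\int d\tau}.
\]
Multiply $z_{S'}$ by a common factor $s$ for all $S'\in\cS_1\setminus\cS_2$. The result is allowed for $\cS_1$ whenever $|s|<1+q_S$, and $s=0$ deletes these polymers. By Harnack's inequality, $F(\cS_2,\Gamma)$ is $(3/q_S)$-close to $F(\cS_1,\Gamma)$. By Lemma~\ref{lem:cosh}(3), $F(\cS_2,\Gamma\cup\{\gamma\})$ is $4\eta^{-2}$-close to $F(\cS_2,\Gamma)$. Now \eqref{eq:small} and Lemma~\ref{lem:avg} give $\re F(\cS,\Gamma)\ge0$. As $\theta$ was arbitrary, (c) follows.
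\end{proof}

For $|x|\le1/2$ put $\kappa=\artanh x$, so that $1+x\sigma_u\sigma_v=e^{\kappa\sigma_u\sigma_v}/\cosh\kappa$. The map $\artanh$ preserves both axes and has derivative $1+O(|x|^2)$. Hence
\begin{equation}\label{eq:kappa}
\re\kappa=(1+O(|x|^2))\re x,\qquad\im\kappa=(1+O(|x|^2))\im x.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J$ be $\kappa$ times the adjacency matrix of $G$. For large $\Delta$, \eqref{eq:kappa} gives $\lambda_{\max}(\re J)\le\Delta|\re\kappa|\le1-\eps/2$ and $\Delta|\kappa|^2\le(c^2+o(1))/\log\Delta$. So if $c$ is small, Theorem~\ref{thm:matrix} applies for all $\Delta\ge\Delta_0(\eps)$. For each of the finitely many smaller $\Delta$, the real segment $|x|\le(1-\eps)/(\Delta-1)$ has a zero-free neighbourhood by \cite[Theorem 1.2]{LSS} and compactness. It remains to decrease $c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fptas}]
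The rectangle is open and convex. So the polynomials $z\mapsto Z(G;zx)$ have no zeros in a neighbourhood of $[0,1]$ that does not depend on $G$. They are normalised graph homomorphism partition functions, and their first $O(\log(|V|/\eta))$ coefficients can be computed in polynomial time \cite{PR}. Barvinok's interpolation \cite[Section 2.2]{Bar} turns these coefficients into the required estimate, exactly as in \cite[Corollary 2]{GGH}.
\end{proof}

\subsection{Comparison with the known regions}

Let $\eps<1-\pi/4$ and let $\Delta$ be large. Then the rectangle of Theorem~\ref{thm:main} contains the disk of \cite{GGH}. It also contains the disk of \cite{PRS}, whose radius is $(1-1/\sqrt{2\Delta-2})^2/(\Delta-1)$, except for two caps of relative width at most $\eps$ on the real axis. Its area exceeds that of either disk by a factor of order $\sqrt{\Delta/\log\Delta}$. Our constant $c$ is small, so we claim no improvement for small $\Delta$.

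The restriction to simple graphs is necessary: two vertices joined by $\Delta$ parallel edges give a zero at $x=i\tan(\pi/(2\Delta))$.

Gaussian representations have been used for real couplings under spectral conditions \cite{BB}, and for deterministic counting with diffuse couplings \cite{Yi}. Barvinok \cite{Bar26} studies the non-vanishing of Gaussian integrals with local Lipschitz terms. In our setting the Gaussian weight itself oscillates, and its quadratic form can have large norm.

\section{Proof of the hardness result}\label{sec:hard}

In this section $\beta\notin\R\cup\{i,-i\}$ is algebraic, and hence so is $x$. When $Z(H;x)\ne0$, we write $\langle\cdot\rangle_H$ for the average with weights $\prod_{uv\in E(H)}(1+x\sigma_u\sigma_v)$.

\subsection{Implementing edge interactions}

A \emph{gadget} is a graph $H$ of maximum degree at most $\Delta$ with $Z(H;x)\ne0$, together with two terminals $s,t$ of degree $1$ at distance at least $3$. Its \emph{value} is $y=\langle\sigma_s\sigma_t\rangle_H$. Averaging over its inner spins leaves $Z(H;x)(1+y\sigma_s\sigma_t)$, so it acts as an edge of weight $y$. Values multiply under series composition. Substituting gadgets for all edges of a multigraph of maximum degree at most $\Delta$ gives a simple graph with the same degree bound.

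Let $\cY$ be the set of values of gadgets. Paths show that $x^n\in\cY$ for $n\ge3$. We use two results of \cite{GGH} about an algebraic edge weight $y\notin\R\cup\{i,-i\}$, stated in our variables.
\begin{itemize}
\item If $|y|>1/\sqrt{\Delta-1}$, then both approximation problems are $\numP$-hard for this weight on multigraphs of maximum degree at most $\Delta$ \cite[Theorem 3]{GGH}.
\item Multigraphs of maximum degree at most $\Delta$ with edge weight $y$ and two terminals of degree $1$ realise a set of values that is dense in a disk around $0$ \cite[Lemma 41]{GGH}.
\end{itemize}
One of $x^3,x^4$ lies outside $\R\cup\{i,-i\}$. So the closure of $\cY$ contains a disk $|y|<r$.

\begin{lemma}\label{lem:unbounded}
If $\cY$ is unbounded, then both problems of Theorem~\ref{thm:hard} are $\numP$-hard on simple graphs.
\end{lemma}
\begin{proof}
Multiplying a large value by $x^3$ or $x^4$ gives a non-real algebraic $y\in\cY$ with $|y|>1$. Substituting its gadget for every edge reduces the multigraph problems at $y$ to our problems, up to an explicit non-zero factor. The rounding error in this factor is harmless, as the tolerances can be changed by powering \cite[Lemma 3.2]{GG}.
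\end{proof}

Put $D=\lfloor\Delta/2\rfloor$.

\begin{lemma}\label{lem:l2}
Suppose that $\cY$ is bounded. Then every graph $H$ of maximum degree at most $D$ has $Z(H;x)\ne0$, and each of its vertices $u$ satisfies
\[
\mu:=D|x|^2\sum_{v\ne u}|\langle\sigma_u\sigma_v\rangle_H|^2\le1.
\]
\end{lemma}
\begin{proof}
Assume first that $Z(H;x)\ne0$. Take two copies of $H$, and attach a pendant terminal to each copy of $u$. For every $v\ne u$, join the two copies of $v$ by $D$ parallel \emph{free} edges, each with its own variable weight. Call this network $N_1$. When all free weights are $0$, its partition function is non-zero and its value is $0$. The derivative of the value with respect to a free weight at $v$ is then $x^2\langle\sigma_u\sigma_v\rangle_H^2$.

Obtain $N_n$ by replacing each free edge of $N_1$ by a copy of $N_{n-1}$. By the chain rule, the moduli of the partial derivatives of its value at $0$ sum to $\mu^n$. Giving the free edges weights $e^{i\theta_e}y$ with suitable $\theta_e$, we obtain a rational function $\Phi(y)$ with $\Phi'(0)=\mu^n$. The free edges can be replaced by gadgets, so $\Phi(y)$ lies in the closure of $\cY$ for all but finitely many $y$ with $|y|<r$. Cauchy's estimate gives $\mu^n\le r^{-1}\sup_{y\in\cY}|y|$ for all $n$. Hence $\mu\le1$.

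If some $H$ has $Z(H;x)=0$, take one with the fewest edges and delete an edge $uv$. The remaining graph has non-zero partition function and $x\langle\sigma_u\sigma_v\rangle=-1$. So $\mu\ge D$, which is a contradiction if $D\ge2$. If $D=1$, then $H$ is a forest and $Z(H;x)=1$.
\end{proof}

In the next two subsections $\cY$ is bounded and $\Delta$ is larger than an absolute constant. Lemma~\ref{lem:l2} for the star with $D$ leaves gives $|x|^2\le1/D$. So $\kappa=\artanh x$ satisfies $|\kappa|^2\le2/D$.

\subsection{The real part}

\begin{lemma}\label{lem:real}
We have $|\re\kappa|=O(1/\Delta)$, with an absolute implied constant.
\end{lemma}
\begin{proof}
Let $n\le D$, and build $K_{D,n}$ one edge at a time. At every stage, Lemma~\ref{lem:l2} shows that the numbers $|x\langle\sigma_u\sigma_v\rangle|^2$, over the $Dn$ possible edges, sum to at most $1$. When $j$ edges are missing, we can therefore add one that multiplies $|Z|$ by at most $1+j^{-1/2}$. Thus $|Z(K_{D,n};x)|\le e^{2D}$.

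Let $s$ be the modulus of the total spin on the side of size $D$. Then
\[
Z(K_{D,n};x)=\sum_sp_sz_s^n,\qquad z_s=\cosh(\kappa s)/(\cosh\kappa)^D,
\]
with $N=\lfloor D/2\rfloor+1$ terms and probabilities $p_s\ge2^{-D}$. Tur\'an's second main theorem \cite[Chapter 5]{Mon} states that, for $|z_1|\ge\dots\ge|z_N|$ and an integer $M\ge0$, some $n\in[M+1,M+N]$ satisfies
\[
\Big|\sum_jp_jz_j^n\Big|\ge2\Big(\frac N{8e(M+N)}\Big)^N|z_1|^n\min_j|p_1+\dots+p_j|.
\]
With $M=D-N$, we get $\max_s|z_s|^n\le(32e^3)^D$ for some $n\ge D/2$. So $|z_D|\le(32e^3)^2$. Since $|\cosh\kappa|^D\le e$ and $|\cosh(\kappa D)|\ge|\sinh(D\re\kappa)|$, the lemma follows.
\end{proof}

\subsection{The imaginary part}

The next construction simulates a mean-field discrete Gaussian model. Its variables are odd integers, and they localise together away from $0$.

\begin{lemma}\label{lem:imag}
The number $\theta=\im\kappa$ satisfies $\theta^2<1500/(\Delta\log\Delta)$.
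\end{lemma}
\begin{proof}
Suppose not. Let $\ell=\Delta^{0.05}+O(1)$ be an odd integer, and put
\[
n=\lfloor\Delta^{0.3}\rfloor,\qquad b=\Big\lceil\frac{50\pi^2}{n\theta^2\log\Delta}\Big\rceil,\qquad\gamma=nb\theta^2,\qquad q=e^{-\pi^2/(2\gamma)}.
\]
Then $nb\le D$, $\gamma=(50\pi^2+o(1))/\log\Delta$ and $q=\Delta^{-0.01+o(1)}$. Take disjoint sets $A_1,\dots,A_n$ and $B_1,\dots,B_n$ of $\ell$ vertices each. For every pair $(i,j)$, add $b$ new vertices adjacent to all of $A_i\cup B_j$. The resulting graph $H$ has maximum degree at most $D$.

Let $R_i$ be the total spin of $A_i$, and let $R'_j$ be minus the total spin of $B_j$. Summing out the new vertices leaves the weight $\prod_{i,j}\cosh(\kappa(R_i-R'_j))^b$. By Lemma~\ref{lem:real}, $\kappa^2=-\theta^2+O(\Delta^{-3/2})$. Hence $\log\cosh(\kappa s)=-\theta^2s^2/2+O(\Delta^{-3/2}\ell^2)$ for $|s|\le2\ell$. There are at most $n\Delta$ factors, so the weight is uniformly $1+O(\Delta^{-0.1})$ times the positive weight
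\[
W=\exp\Big(-\frac\gamma{2n}\sum_{i,j}(R_i-R'_j)^2\Big)=e^{\gamma n(\bar R-z)(\bar R'-z)}\prod_ie^{-\gamma(R_i-z)^2/2}\prod_je^{-\gamma(R'_j-z)^2/2}.
\]
Here bars denote means, and the identity holds for every real $z$.

Put $\psi(z)=\E\,e^{-\gamma(R_1-z)^2/2}$, with uniform spins. The identity gives $\E[W\mathbf1_{\bar R=z}]\le\psi(z)^{2n}$. Under the product measure tilted by the last $2n$ factors, $(\bar R-z)(\bar R'-z)$ has non-negative mean. So Jensen's inequality with $z=1$ gives $\E W\ge\psi(1)^{2n}$.

For every odd $s$, the ratio $\Pr[R_1=s]/\Pr[R_1=1]$ lies in $[1-s^2/\ell,1]$. Poisson summation over the odd integers gives, for $|z|\le1$,
\[
\psi(z)=\Pr[R_1=1]\sqrt{\frac\pi{2\gamma}}\Big(1-2q\cos\pi z+O\Big(q^4+\frac1{\gamma\ell}\Big)\Big).
\]
The error term is $o(q)$, so $\psi(z)\le(1-q)\psi(1)$ for $|z|\le1/2$. At most $n+1$ values of $\bar R$ lie in $[-1/2,1/2]$. Under the weight $W$, they have total probability at most $(n+1)e^{-2nq}=o(1)$. Since $(\sum_iR_i)^2$ is non-negative, we conclude that
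\[
\Big|\Big\langle\Big(\sum_iR_i\Big)^2\Big\rangle_H\Big|\ge\Big(\frac14-o(1)\Big)n^2=\Delta^{0.6+o(1)}.
\]
On the other hand, $D|x|^2\ge1/\log\Delta$. So Lemma~\ref{lem:l2} and Cauchy--Schwarz bound the left side by $(n\ell)^{3/2}(1+\log\Delta)^{1/2}=\Delta^{0.525+o(1)}$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}\label{sec:hardproof}

Suppose that $\cY$ is bounded. Then $|x|\le1$. For large $\Delta$, Lemmas~\ref{lem:real} and~\ref{lem:imag} and \eqref{eq:kappa} show that $x\in\cB_\Delta(C_*,C_*)$ for an absolute constant $C_*$. Increase $C_*$ so that the rectangle contains the closed unit disk for the remaining $\Delta$. Then $\cY$ is unbounded whenever $x\notin\cB_\Delta(C_*,C_*)$, and Lemma~\ref{lem:unbounded} applies.\qed

\section{Zeros outside the rectangle}\label{sec:zeros}

The gadgets that give hardness also give zeros.

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
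Let $x_0\notin\cB_\Delta(C_*,C_*)$ be algebraic and non-real with $|x_0|\ne1$. It suffices to find zeros arbitrarily near such points. There is a gadget whose value $y(x)$, a rational function of $x$, makes $\log|y(x)|/\log|x|$ finite and negative near $x_0$. For $|x_0|<1$ this holds because $\cY$ is unbounded (Section~\ref{sec:hardproof}). For $|x_0|>1$ it holds because $\cY$ is dense near $0$.

This quotient is not constant on any neighbourhood of $x_0$. Otherwise the identity theorem for harmonic functions would give $|y(x)|\to\infty$ as $x\to0$, whereas $y(0)=0$. So arbitrarily near $x_0$ it takes a rational value $-N/M$ with $N,M\ge3$. At such a point the non-constant function $x^Ny(x)^M$ has modulus $1$. By the open mapping theorem, there are an arbitrarily close point $x_1$ and an integer $j\ge1$ with $(x_1^Ny(x_1)^M)^j=-1$. Form the series composition with this value and identify its terminals. The resulting simple graph has a zero at $x_1$.

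For the second assertion, put $n=\Delta+1$ and $F_n(z)=Z(K_n;z/n)$, so that $|F_n(z)|\le e^{n|z|/2}$. Let $U$ be the $\eps/4$-neighbourhood of $[0,1+\eps/2]$. Suppose that infinitely many $F_n$ have no zero in $U$. The corresponding functions $n^{-1}\log F_n$ vanish at $0$ and have real parts bounded above, so a subsequence converges to a holomorphic function on $U$. For real $z\ge0$ the limit is the Curie--Weiss free energy, which is zero for $z\le1$ and positive for $z>1$ \cite[Chapter 2]{FV}. This contradicts the identity theorem. Finally, $U/n\subseteq\cB_\Delta(1+\eps,c)$ for large $\Delta$.
\end{proof}

\end{document}
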